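\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\DDelta}{\boldsymbol{\Delta}}
\newcommand{\CC}{\boldsymbol{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\eu}{eu}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{definition}[fact]{Definition}
\newtheorem{proposition}[fact]{Proposition}

\title[Iterated residue formula for quiver polynomials]{A short proof of the iterated residue formula for quiver polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

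\begin{document}

\begin{abstract}
Rim\'anyi expressed the equivariant class of every orbit closure of a Dynkin quiver as an iterated residue. We prove his formula directly, by showing that its two sides are the same sum over permutations. One side takes a stabilizer computation, and the other takes Cauchy's residue theorem.
\end{abstract}

\maketitle

\section{Introduction}

Place a complex vector space at each vertex of an oriented Dynkin graph of type A, D or E. The collections of linear maps along the arrows form a vector space $V$, on which the group $\Gamma$ of base changes acts with finitely many orbits. The {\em quiver polynomial} of an orbit $\Omega$ is the class
$$[\overline{\Omega}]\in H^*_\Gamma(V).$$
Rim\'anyi \cite{rr} showed how to read it off from the expansion of an explicit rational function. We give a short proof of this result, Theorem \ref{thm:main} below, for all Dynkin quivers, all orbits and all resolution pairs.

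\smallskip

{\em History.} The proof in \cite{rr} has three parts. Following Buch \cite{buch}, it builds a tower of zero schemes in Grassmann bundles, and quotes Reineke's theorem \cite{reineke} that this tower resolves $\overline\Omega$. It quotes a determinantal Gysin formula for Grassmann bundles. It then descends the tower, recording at each floor how the quiver of bundles and its Chern classes change. Allman \cite{allman} obtains a K-theoretic version along the same tower. Reineke's theorem in turn rests on a lemma about degenerations of extensions, and on the uniqueness of certain filtrations; for an approach through stability see \cite{rr_motivic}.

Knutson and Shimozono \cite{KS} deduced from Reineke's theorem a formula for $[\overline\Omega]$ as a sum over torus fixed points. In \cite{rr_coha} this sum is identified with a product in the Cohomological Hall Algebra, and a residue formula for such products is stated without a formal proof.

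\smallskip

{\em The structure of the proof.} We use no tower, and we quote neither Reineke's theorem nor the determinantal Gysin formula. The proof consists of two independent computations of one sum.
\begin{itemize}
\item Geometry. The inequalities defining a resolution pair say that the differential of the action at a point of $\Omega$ is surjective on some blocks and injective on the others. Surjectivity gives a dense orbit in a vector bundle over a flag variety, and injectivity shows that this orbit maps isomorphically to $\Omega$. Localization then produces the sum.
\item Algebra. Every factor of Rim\'anyi's function is governed by the Euler form. When the function is written accordingly, the residues already taken cancel factors in the next variable. Only simple poles remain, and they enumerate the terms of the same sum.
\end{itemize}
The outside ingredients are textbook material: Gabriel's theorem with its reflection functors, and basic equivariant cohomology including the localization formula. They are recalled in Section \ref{sec:quivers}.

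Several ideas below are borrowed. The vector bundle is Reineke's, and Proposition \ref{prop:geom} is essentially the formula of Knutson and Shimozono, here given a direct proof. That proof applies to a parabolic subgroup the tangent space argument familiar from Voigt's lemma (see \cite{cb}). Matching fixed points of a flag variety with the poles of an iterated residue is the method of B\'erczi and Szenes \cite{bsz}, used in \cite{allman} for one Grassmann bundle at a time. Our contribution is the short route: the stabilizer argument supplies all the geometry that is needed, and the cancellation (\ref{eqn:cancel}) evaluates the whole residue, denominators included, in one pass.

\section{Operations on Laurent series}

For $k=1,\ldots,p$ let $\A_k=\{u_{k1},\ldots,u_{kr_k}\}$ be an ordered alphabet. Attach to it a sequence $(c_{k,q})_{q\in\Z}$ in a commutative ring, with $c_{k,0}=1$ and $c_{k,q}=0$ for $q<0$.

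\begin{definition}
For a Laurent monomial $u^\lambda=\prod_{k,s}u_{ks}^{\lambda_{ks}}$ put
$$\CC(u^\lambda)=\prod_{k,s}c_{k,\lambda_{ks}},\qquad\qquad
\DDelta(u^\lambda)=\prod_k\det\left(c_{k,\lambda_{ks}+t-s}\right)_{s,t=1,\ldots,r_k}.$$
\end{definition}

Both values vanish unless $\lambda_{ks}\geq s-r_k$ for all $k,s$, which leaves finitely many monomials of each total degree. Hence both operations extend linearly to homogeneous formal series. We always expand $1/(1-u/v)$ as $\sum_{q\geq0}(u/v)^q$. Put
$$D_k=\prod_{1\le s<t\le r_k}\left(1-\frac{u_{ks}}{u_{kt}}\right).$$

\begin{lemma}\label{lem:CD}
For a homogeneous series $f$ we have $\DDelta(f)=\CC(fD_1\cdots D_p)$.
\end{lemma}

\begin{proof}
It is enough to treat $f=u^\lambda$. Vandermonde's identity gives $D_k\prod_s u_{ks}^{\lambda_{ks}}=\det(u_{ks}^{\lambda_{ks}+t-s})_{s,t}$. Different rows involve different variables, so $\CC$ can be applied entry by entry.
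\end{proof}

\section{Dynkin quivers, and their quiver polynomials}\label{sec:quivers}

\subsection{Representations}

Let $\QQ$ be a Dynkin quiver with vertices $1,\ldots,N$. Its Euler form is
$$\langle e,f\rangle=\sum_i e_if_i-\sum_{i\to i'}e_if_{i'}\qquad (e,f\in\Z^N).$$
A representation $X$ consists of finite-dimensional complex vector spaces $X_i$ and a collection $\phi$ of linear maps $X_i\to X_{i'}$, one for each arrow $i\to i'$. For two representations $(X,\phi)$ and $(X',\phi')$ put
$$\g(X,X')=\bigoplus_i\Hom(X_i,X'_i),\qquad V(X,X')=\bigoplus_{i\to i'}\Hom(X_i,X'_{i'}),$$
and consider the linear map
$$\delta:\g(X,X')\to V(X,X'),\qquad \delta(\xi)=\xi\phi-\phi'\xi.$$
Its kernel is $\Hom_\QQ(X,X')$ and its cokernel is $\Ext^1_\QQ(X,X')$. Counting dimensions,
\begin{equation}\label{eqn:euler}
\dim\Hom_\QQ(X,X')-\dim\Ext^1_\QQ(X,X')=\langle\dim X,\dim X'\rangle.
\end{equation}

Identify the simple roots $\alpha_1,\ldots,\alpha_N$ with the standard basis of $\Z^N$, and let $\Phi^+$ be the set of positive roots. By Gabriel's theorem there is exactly one indecomposable representation $X_\alpha$ of dimension vector $\alpha$ for each $\alpha\in\Phi^+$, and there are no others.

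We recall two facts from the proof of that theorem by reflection functors \cite{bgp,krause}. Let $i$ be a sink, and $S_i$ the simple representation at $i$. First, the reflection functor at $i$ takes the indecomposables other than $S_i$ to indecomposables of the quiver with the arrows at $i$ reversed, and it preserves their $\Hom$ spaces and Euler forms. Second, there is a sequence of such reflections in the course of which every indecomposable becomes the simple representation at the sink about to be reflected. The following consequence is well known.

\begin{lemma}\label{lem:rank}
For the pair $(X_\alpha,X_\beta)$ the map $\delta$ is surjective if $\langle\alpha,\beta\rangle\geq0$, and injective if $\langle\alpha,\beta\rangle\leq0$.
\end{lemma}

\begin{proof}
By (\ref{eqn:euler}) it suffices to show that $\Hom_\QQ(X_\alpha,X_\beta)$ or $\Ext^1_\QQ(X_\alpha,X_\beta)$ vanishes. After reflecting, we may assume that one of $X_\alpha,X_\beta$ is $S_i$ for a sink $i$. This representation is projective. So if $X_\alpha=S_i$ then $\Ext^1=0$. Otherwise $\Hom=0$, since a nonzero map $X_\alpha\to S_i$ would split.
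\end{proof}

\subsection{Orbits, quiver polynomials}

Fix $e\in\N^N$ and put $E_i=\C^{e_i}$. The group $\Gamma=\prod_iGL(E_i)$ acts on $V=\bigoplus_{i\to i'}\Hom(E_i,E_{i'})$ by $g\cdot\phi=g\phi g^{-1}$. The orbits are indexed by the vectors $m\in\N^{\Phi^+}$ with $\sum m_\alpha\alpha=e$: the orbit $\Omega_m$ consists of the representations isomorphic to $\bigoplus X_\alpha^{\oplus m_\alpha}$.

The Chern roots of $E_i$ are the weights on $E_i$ of a maximal torus $T\subset\Gamma$. The ring $H^*_\Gamma(V)$ consists of the integer polynomials in all the Chern roots that are symmetric in those of each $E_i$. Let $\chi_i(z)=\prod(1-xz)$, where $x$ runs over the Chern roots of $E_i$. Define the sequence $\K_i=(c^{(i)}_q)_{q\in\Z}$ by
\begin{equation}\label{eqn:K}
\sum_q c_q^{(i)}z^q=\frac{\prod_{i'\to i}\chi_{i'}(z)}{\chi_i(z)}.
\end{equation}
Thus $c_q^{(i)}=c_q(\bigoplus_{i'\to i}E_{i'}^*-E_i^*)$.

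We will use that fundamental classes push forward to fundamental classes under proper birational maps, as well as the localization formula \cite{ab}: if $T$ acts on a smooth projective variety $\mathcal F$ with finitely many fixed points, then
\begin{equation}\label{eqn:loc}
\int_{\mathcal F}\eta=\sum_{y\in\mathcal F^T}\frac{\eta|_y}{\eu(T_y\mathcal F)}\qquad\text{for }\eta\in H_T^*(\mathcal F).
\end{equation}
Here the Euler class $\eu$ of a representation of $T$ is the product of its weights.

\section{The main result}

\subsection{Resolution pairs}

Let $\I_1,\ldots,\I_\ell$ be disjoint sets of positive roots whose union contains every $\alpha$ with $m_\alpha\neq0$. Assume that they form a {\em directed partition}, meaning that for $\alpha\in\I_j$ and $\beta\in\I_{j'}$
\begin{equation}\label{eqn:directed}
\langle\alpha,\beta\rangle\geq0\ \text{ if } j\leq j',\qquad\qquad
\langle\alpha,\beta\rangle\leq0\ \text{ if } j>j'.
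\end{equation}
For each $j$, list the vertices at which $\sum_{\alpha\in\I_j}m_\alpha\alpha$ has a nonzero coordinate, in any order that puts tails of arrows before their heads. List these coordinates in the same order. Concatenating the lists for $j=1,\ldots,\ell$ gives a {\em resolution pair}
$$\ii=(i_1,\ldots,i_p),\qquad\rr=(r_1,\ldots,r_p).$$

\subsection{The generating function}

Take alphabets $\A_k$ of sizes $r_k$, and define $\CC$ and $\DDelta$ by attaching $\K_{i_k}$ to $\A_k$. Write $(1-\A_k/\A_l)$ for $\prod_{u\in\A_k,\,v\in\A_l}(1-u/v)$, and set
$$n_k=\sum_{l>k,\ i_l\to i_k}r_l-\sum_{l>k,\ i_l=i_k}r_l,\qquad\qquad M_k=\prod_{u\in\A_k}u^{n_k},$$
$$I_k=\frac{\prod_{l>k,\ i_l=i_k}(1-\A_k/\A_l)}{\prod_{l>k,\ i_k\to i_l}(1-\A_k/\A_l)}.$$

\begin{theorem}[Rim\'anyi \cite{rr}]\label{thm:main}
For every resolution pair of $\Omega_m$,
$$[\overline{\Omega}_m]=\CC\left(\prod_{k=1}^pM_kD_kI_k\right)=\DDelta\left(\prod_{k=1}^pM_kI_k\right).$$
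\end{theorem}

The second equality is Lemma \ref{lem:CD}. The first is proved in Section \ref{sec:proof}. From now on we write $G=\prod_kM_kD_kI_k$.

\subsection{An $A_2$ example}

Consider the quiver $1\to2$ and the orbit of $2\times2$ matrices of rank one. The directed partition $\{\alpha_2\}\cup\{\alpha_1+\alpha_2\}\cup\{\alpha_1\}$ gives $\ii=(2,1,2,1)$, $\rr=(1,1,1,1)$ and
$$G=\frac{u_1u_3}{u_2}\cdot\frac{(1-u_1/u_3)(1-u_2/u_4)}{1-u_2/u_3}.$$
Call the Chern roots $x_1,x_3$ at vertex $2$, and $x_2,x_4$ at vertex $1$. The only term of $G$ without negative exponents is $u_1$. Hence $\CC(G)=c_1^{(2)}=x_1+x_3-x_2-x_4$, which is the class of $\{\det=0\}$.

The proof computes $\CC(G)$ differently. With $A(u)=(u-x_2)(u-x_4)$ and $B(u)=(u-x_1)(u-x_3)$, it is the iterated residue of
$$\frac{A(u_1)}{B(u_1)}\cdot\frac1{A(u_2)}\cdot\frac{(u_3-u_1)A(u_3)}{(u_3-u_2)B(u_3)}\cdot\frac{u_4-u_2}{A(u_4)}.$$
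After the residues at $u_1=x_1$ and $u_2=x_2$ are taken, the last two factors reduce to $(u_3-x_4)/(u_3-x_3)$ and $1/(u_4-x_4)$. So this choice of poles contributes
$$\frac{(x_1-x_2)(x_1-x_4)(x_3-x_4)}{(x_1-x_3)(x_2-x_4)}.$$
The other three contributions arise by the exchanges $x_1\leftrightarrow x_3$ and $x_2\leftrightarrow x_4$. Together they are the four terms of a localization sum on $\mathbb P^1\times\mathbb P^1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

{\sl Notation.} Fix $\phi\in\Omega_m$, and decompose the representation $E=((E_i),\phi)$ as
$$E=X^1\oplus\cdots\oplus X^\ell,\qquad X^j\cong\bigoplus_{\alpha\in\I_j}X_\alpha^{\oplus m_\alpha}.$$
By construction the alphabets $\A_k$ correspond to the nonzero spaces $X^j_i$, and their sizes are the dimensions of these spaces. Choosing a basis of each space, we get a basis of $\bigoplus E_i$ with one vector for each variable.

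Rename the variables $u_1,\ldots,u_n$, reading $\A_1,\ldots,\A_p$ in order. Suppose the $a$-th basis vector lies in $X^{j(a)}_{i(a)}$, and let $x_a$ be its weight under the diagonal torus $T$. Let $d_a$ be the number of variables that follow $u_a$ in its own alphabet. We abbreviate
$$\langle b,a\rangle=\langle\alpha_{i(b)},\alpha_{i(a)}\rangle=
\begin{cases}1&\text{if } i(b)=i(a),\\-1&\text{if } i(b)\to i(a),\\0&\text{otherwise.}\end{cases}$$
Let $W$ be the group of permutations $w$ of $\{1,\ldots,n\}$ with $i(w(a))=i(a)$ for all $a$, acting by $x_a\mapsto x_{w(a)}$. Finally put
$$F=\prod_a x_a^{d_a}\prod_{a<b}(x_a-x_b)^{-\langle b,a\rangle}.$$
We show that $[\overline\Omega_m]$ and $\CC(G)$ are both the symmetrization of $F$.

\subsection{The quiver polynomial as a sum over permutations}

\begin{proposition}\label{prop:geom}
We have $[\overline\Omega_m]=\sum_{w\in W}w(F)$.
\end{proposition}

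\begin{proof}
Inside $\g=\g(E,E)$ and $V=V(E,E)$ consider the block triangular subspaces
$$\pp=\bigoplus_{j\leq j'}\g(X^j,X^{j'}),\qquad\qquad Y=\bigoplus_{j\leq j'}V(X^j,X^{j'}).$$
The invertible elements of $\pp$ form a parabolic subgroup $P\subset\Gamma$ preserving $Y$, and $\phi\in Y$. The map $\delta:\g\to V$ is the direct sum of the maps $\delta$ for all pairs of indecomposable summands of $E$. By (\ref{eqn:directed}) and Lemma \ref{lem:rank}, its block $\g(X^j,X^{j'})\to V(X^j,X^{j'})$ is surjective for $j\leq j'$ and injective for $j>j'$. Thus
\begin{equation}\label{eqn:key}
\delta(\pp)=Y,\qquad\qquad\ker\delta\subset\pp.
\end{equation}
Now $\delta$ is the differential of $g\mapsto g\cdot\phi$ at the identity, and the stabilizer of $\phi$ consists of the invertible elements of $\ker\delta$. So $P\cdot\phi$ is dense in $Y$, and the stabilizer of $\phi$ lies in $P$. Consequently, the point $(P,\phi)$ of
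$$Z=\{(gP,\psi):\psi\in g\cdot Y\}\subset\Gamma/P\times V$$
has a dense $\Gamma$-orbit in $Z$, and has the same stabilizer as $\phi$. The proper projection $\Gamma/P\times V\to V$ therefore maps $Z$ birationally onto $\overline\Omega_m$.

Since $Z$ is a subbundle of the trivial bundle $\Gamma/P\times V\to\Gamma/P$, its class is the Euler class of the quotient bundle. Hence $[\overline\Omega_m]$ is the integral of this Euler class over $\Gamma/P$. The $T$-fixed points are the cosets $wP$ for $w\in W/W'$, where $W'\subset W$ is the subgroup preserving every alphabet. So (\ref{eqn:loc}) gives
\begin{equation}\label{eqn:cosets}
[\overline\Omega_m]=\sum_{w\in W/W'}w(F'),\qquad
F'=\frac{\eu(V/Y)}{\eu(\g/\pp)}=\prod_{j(a)<j(b)}(x_a-x_b)^{-\langle b,a\rangle}.
\end{equation}
The last equality holds because the matrix unit taking the $b$-th basis vector to the $a$-th has weight $x_a-x_b$.

It remains to compare $F$ with $F'$. If $a<b$ and $j(a)=j(b)$, there is no arrow $i(b)\to i(a)$, as tails precede heads. For such pairs $\langle b,a\rangle$ is $1$ within an alphabet and $0$ otherwise. Thus $F/F'$ is a product with one factor for each alphabet, of the form
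$$\frac{y_1^{r-1}y_2^{r-2}\cdots y_r^0}{\prod_{s<t}(y_s-y_t)},$$
where $y_1,\ldots,y_r$ are the weights $x_a$ belonging to that alphabet. By Vandermonde's identity, the sum of this fraction over all permutations of the $y_s$ is $1$. Since $F'$ is $W'$-invariant, $\sum_{w\in W'}w(F)=F'$, and the claim follows from (\ref{eqn:cosets}).
\end{proof}

\subsection{The iterated residue as the same sum}

\begin{proposition}\label{prop:res}
We have $\CC(G)=\sum_{w\in W}w(F)$.
\end{proposition}

\begin{proof}
For $u_a\in\A_k$ we have $n_k=d_a-\sum_{b>a}\langle b,a\rangle$. The definitions of $D_k$, $I_k$ and $\K_i$ read
$$\prod_kD_kI_k=\prod_{b<a}\left(1-\frac{u_b}{u_a}\right)^{\langle b,a\rangle},\qquad
\sum_qc_q^{(i(a))}u_a^{-q}=\prod_{b=1}^n\left(1-\frac{x_b}{u_a}\right)^{-\langle b,a\rangle}.$$
By the definition of $\CC$, the class $\CC(G)$ is the constant term of $G\prod_a\sum_qc_q^{(i(a))}u_a^{-q}$. Collecting the powers of $u_a$ and using $\langle a,a\rangle=1$, we find that this product is $\prod_au_aR_a$, where
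$$R_a=u_a^{d_a}\prod_{b=1}^{a-1}(u_a-u_b)^{\langle b,a\rangle}\prod_{b=1}^n(u_a-x_b)^{-\langle b,a\rangle}.$$
The claim is an identity of rational functions, so we may take the $x_b$ to be distinct complex numbers with $|x_b|<1$. All our expansions then converge absolutely on the torus $|u_1|=1,\ldots,|u_n|=n$, and
$$\CC(G)=\frac1{(2\pi\sqrt{-1})^n}\oint_{|u_n|=n}\cdots\oint_{|u_1|=1}R_1\cdots R_n\ du_1\cdots du_n.$$

We integrate in the order $u_1,u_2,\ldots,u_n$. Assume inductively that in each term produced by the first $a-1$ integrations, the variables $u_b$ with $b<a$ have been set equal to distinct roots $x_{w(b)}$ with $i(w(b))=i(b)$, and that $R_1,\ldots,R_{a-1}$ have been replaced by their residues there. Since $\langle w(b),a\rangle=\langle b,a\rangle$, the first product in $R_a$ now cancels against part of the second:
\begin{equation}\label{eqn:cancel}
R_a=u_a^{d_a}\prod_{b\notin\{w(1),\ldots,w(a-1)\}}(u_a-x_b)^{-\langle b,a\rangle}.
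\end{equation}
The factors $R_{a'}$ with $a'>a$ are holomorphic in $u_a$ on the disc $|u_a|\leq a$, because $|u_{a'}|>a$. So the only poles in this disc come from (\ref{eqn:cancel}). They are simple, and lie at the unused roots $x_b$ with $i(b)=i(a)$. By the residue theorem, integrating over $u_a$ amounts to summing over the choices of such a root $x_{w(a)}$, setting $u_a=x_{w(a)}$ in the later factors, and replacing $R_a$ by
\begin{equation}\label{eqn:residue}
x_{w(a)}^{d_a}\prod_{b\notin\{w(1),\ldots,w(a)\}}(x_{w(a)}-x_b)^{-\langle b,a\rangle}.
\end{equation}
This completes the induction.

After $n$ integrations there is one term for each $w\in W$. The indices in (\ref{eqn:residue}) are then $w(a+1),\ldots,w(n)$, so the product of the expressions (\ref{eqn:residue}) over all $a$ is $w(F)$.
\end{proof}

Propositions \ref{prop:geom} and \ref{prop:res} give $[\overline\Omega_m]=\CC(G)$, which proves Theorem \ref{thm:main}. \qed

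\section{On the Dynkin hypothesis}

The Dynkin condition served only to label the orbits and to derive (\ref{eqn:key}). The argument of Section \ref{sec:proof} therefore applies to any quiver without oriented cycles, and to the orbit of any representation $X^1\oplus\cdots\oplus X^\ell$ such that
$$\Ext^1_\QQ(X^j,X^{j'})=0\ \text{ for } j\leq j',\qquad\Hom_\QQ(X^j,X^{j'})=0\ \text{ for } j>j'.$$
One forms $\ii,\rr$ from the dimension vectors of the $X^j$, and counts parallel arrows with their multiplicity in $\K_i$, $n_k$, $I_k$ and $\langle b,a\rangle$.

\end{document}
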